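\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\begin{document}
\title[Semigroups with few large gaps]{Hurwitz's problem for semigroups
with few large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a numerical semigroup of multiplicity $m$ with $k\ge2$ gaps
above $m$ is a Weierstrass semigroup whenever its last gap is at most
$2m-Ckm^{1-1/k}$, where $C$ is an absolute constant. For $k\ge3$ the
exponent cannot be lowered below $1-1/(k-1)$. In particular, for fixed $k$
almost all of these semigroups are Weierstrass, although their expected
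number of moduli may be negative.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $H\subseteq\mathbb N$ be a numerical semigroup with $g$ gaps, and let
$m$ be its multiplicity, that is, its least positive element. One calls $H$
\emph{Weierstrass} if it is the semigroup of pole orders at a point $P$ of
the functions regular outside $P$ on a non-singular projective curve.
Hurwitz \cite{Hu} asked which semigroups are Weierstrass. We work over
$\mathbb C$.

We measure the complexity of $H$ by the number of the following gaps.
\begin{definition}
A gap of $H$ is \emph{large} if it is greater than $m$.
\end{definition}

If $\ell_1<\dots<\ell_k$ are the large gaps, the gap sequence is
$$
1,\ 2,\ \dots,\ m-1,\ \ell_1,\ \dots,\ \ell_k ,
$$
the genus is $g=m-1+k$, and the weight is
$w(H)=\sum_{i=1}^k(\ell_i-m+1-i)$. Every choice of integers
$m<\ell_1<\dots<\ell_k<2m$ defines a semigroup. Such semigroups are called
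\emph{primitive}. The following is known.
\begin{itemize}
\item[($K_1$)] A primitive semigroup is Weierstrass if $k=1$ (Pinkham
\cite{Pi}), and more generally if $w(H)\le g-1$ (Eisenbud--Harris
\cite{EH}, Komeda \cite{Ko1}). Pflueger \cite{Pf} extended this to
non-primitive semigroups, with the effective weight in place of the weight.
\item[($K_2$)] The gaps $1,\dots,12,19,21,24,25$, for which $k=4$, occur on
no curve (Buchweitz \cite{Bu}). Buchweitz's criterion is studied further in
\cite{To1}, \cite{Ko2}, \cite{KY} and \cite{EGMV}.
\item[($K_3$)] If $g$ is large with respect to $\gamma$ and
$w(H)\ge\binom{g-2\gamma}{2}$, then $H$ has at most $\gamma$ even gaps, and
it can occur only on double coverings (Torres \cite{To1}, \cite{To2}).
\end{itemize}

The results in $(K_1)$ produce families of pointed curves of the expected
dimension, which for primitive $H$ is $3g-2-w(H)$. But $k$ large gaps can
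have weight close to $kg$. So the expected dimension may be negative once
$k\ge4$, and it is negative for most choices of the $\ell_i$ when $k$ is a
large constant. This count and $(K_2)$ suggest that gaps chosen without any
arithmetical pattern should not be realizable.

We show that they are realizable, unless $\ell_k$ is very close to $2m$. By
Theorem \ref{main}, for $k\ge2$ the single inequality
\begin{equation}\label{hyp}
\ell_k\le 2m-30000\,k\,m^{1-1/k}
\end{equation}
implies that $H$ is Weierstrass. This is nearly optimal: for fixed $k\ge3$
and large $m$ there are non-Weierstrass semigroups with
$$
\ell_k\le 2m-\frac1{2k}\,m^{1-1/(k-1)}
$$
(Theorem \ref{sharp}). It follows that almost all semigroups with a fixed
number of large gaps are Weierstrass. So are, for large $m$, all those with
$\ell_k\le(2-\epsilon)m$ and $k\le\log m/\log\log m$ (Corollary
\ref{almost}).

The main step is to find a pattern in arbitrary gaps. Dirichlet's box
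principle places the $\ell_i$ in a thin strip of a plane lattice. This
lattice defines a toric surface, on which the differentials that we need
can be written down by means of monomials. The surface also provides many
unwanted differentials of high order. We remove these by imposing double
points on the curve.

Singular plane models were used to realize gap sequences by Coppens--Kato
\cite{CK} and Knebl--Kunz--Waldi \cite{KKW}. The idea of smoothing a
reducible curve is that of \cite{EH}. Here the smoothing takes place inside
a linear system, so no count of moduli is needed.

In \S1 we collect the results that we quote. In \S2 we state the theorems
and reduce the existence theorem to a criterion about lattices. This
criterion is proved in \S3.

\section{Preliminaries}
We use the following conventions.
\begin{itemize}
\item $H$, $m$, $k$, $\ell_i$ and $g$ are as in \S0.
\item $H(P)$ is the Weierstrass semigroup at a point $P$ of a non-singular
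curve. An integer $\ell$ is a gap at $P$ if and only if some regular
differential has order $\ell-1$ at $P$.
\item A Laurent polynomial is \emph{supported} in a plane region if the
exponents of all its monomials lie there.
\end{itemize}

\begin{lemma}[Buchweitz \cite{Bu}]\label{buch}
Let $H$ be Weierstrass, $g\ge2$ and $n\ge2$. Then at most $(2n-1)(g-1)$
integers are sums of $n$ gaps of $H$.
\end{lemma}

\begin{lemma}[Rado \cite{Ra}]\label{rado}
Let $A_1,\dots,A_T$ be finite subsets of a vector space, and let
$s_1,\dots,s_T\in\mathbb N$. Suppose that, for every
$B\subseteq\{1,\dots,T\}$, the span of $\bigcup_{l\in B}A_l$ has dimension
at least $\sum_{l\in B}s_l$. Then there is a linearly independent family
made of $s_l$ elements of $A_l$ for each $l$.
\end{lemma}

Next we recall some facts on toric surfaces (\cite{Kh}, \cite{CLS}). Let
$\Sigma$ be a lattice polygon and $S$ its toric surface, with torus
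coordinates $t,u$. The edges of $\Sigma$ correspond to the boundary curves
of $S$. The vertices correspond to the fixed points, outside which $S$ is
non-singular. A polynomial $\Phi\ne0$ supported in $\Sigma$ defines a
Cartier divisor $C_\Phi$ on $S$. Its restriction to a boundary curve or to
a fixed point is given by the terms of $\Phi$ on the corresponding edge or
vertex. If all the vertices occur in $\Phi$, the map
\begin{equation}\label{res}
f\longmapsto \operatorname{Res}\ \frac{f}{\Phi}\,\frac{dt\wedge du}{tu}
\end{equation}
is an isomorphism from the polynomials supported in the interior of
$\Sigma$ onto $H^0(C_\Phi,\omega_{C_\Phi})$.

Let $Z$ be a finite subscheme of the non-singular locus of $S$. Assume that
at each point of $Z$ its ideal is $I_Z=(\eta,\xi^e)$, for some local
coordinates $\xi,\eta$ and some $e\ge1$. An element $\Phi\in I_Z^2$ is
locally of the form
$$
\Phi=A\eta^2+B\eta\xi^e+C\xi^{2e}.
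$$
We call $\Phi$ \emph{ordinary along $Z$} if at each point of $Z$ we have
$B^2-4AC\ne0$, and also $A\neq0$ if $e>1$. This is an open condition. It
implies that $C_\Phi$ has two non-singular branches with contact of order
$e$, and that the conductor of this singularity is generated by $I_Z$.

Let $S'\to S$ be the blowing-up of $I_Z$. For $0\neq\Phi\in I_Z^2$, let
$X_\Phi$ be the pull-back of $C_\Phi$ minus twice the exceptional Cartier
divisor. The curves $X_\Phi$ move in a linear system on $S'$, and hence in
a flat family. If $\Phi$ is ordinary along $Z$, then $X_\Phi$ is the
normalization of $C_\Phi$ at the points of $Z$.

\section{Semigroups with few large gaps}
Our results are the following.

\begin{theorem}\label{main}
Let $H$ be a numerical semigroup of multiplicity $m$ with large gaps
$\ell_1<\dots<\ell_k$, where $k\ge2$. Set
$$
\Delta:=\min\bigl\{m^{1-1/k},\ \sqrt{m(\ell_k-\ell_1)}\bigr\}.
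$$
If $\ell_k\le 2m-30000\,k\Delta$, then $H$ is Weierstrass.
\end{theorem}

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] Fix $k\ge3$. For all large $m$ there is a non-Weierstrass
semigroup of multiplicity $m$ with $k$ large gaps and
$\ell_k\le 2m-\frac1{2k}m^{1-1/(k-1)}$.
\item[(ii)] Fix an integer $r\ge2$. For all large $m$ there is a
non-Weierstrass semigroup of multiplicity $m$ with $k\le rm^{1/r}$ and
$\ell_k\le(2-\frac1{3r})m$.
\end{itemize}
\end{theorem}

Theorem \ref{main} will follow from a criterion in terms of the lattices
$$
\Lambda(M,c):=\{(n,\rho)\in\mathbb Z^2:\ \rho\equiv cn \pmod M\},
$$
where $M\ge1$ and $c$ are integers. The determinant of $\Lambda(M,c)$ is
$M$.

\begin{theorem}\label{crit}
Let $k\ge2$. Suppose that there are positive integers $M,q,b,j$ and a
lattice $\Lambda=\Lambda(M,c)$ with the following properties:
\begin{itemize}
\item[($A_1$)] $(q,-b)$ is a primitive vector of $\Lambda$, with $q\ge8b$
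and $bq\ge M$.
\item[($A_2$)] $m-M\ge21kq$ and $j\le3M-2m$.
\item[($A_3$)] For each $i$ the number $n_i:=\ell_i-j$ is at most $M-q$,
and $(n_i,\rho_i)\in\Lambda$ for some $\rho_i$ with $-b<\rho_i<0$.
\end{itemize}
Then $H$ is Weierstrass.
\end{theorem}

We prove this in \S3. To apply it we need lattices without very short
vectors.

\begin{lemma}\label{lattice}
Let $\Delta\ge\sqrt M$ be a real number and $p$ a prime with
$\Delta<p\le2\Delta$. Suppose that $|c-aM/p|<1$ for some integer $a$ with
$0<a<p$. Then $\Lambda=\Lambda(M,c)$ satisfies:
\begin{itemize}
\item[(i)] Every point of $\mathbb R^2$ is within $4\Delta$ of a point of
$\Lambda$.
\item[(ii)] There is a primitive vector $(q,-b)\in\Lambda$ with
$b\ge12\Delta$ and $8b\le q\le332\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Every non-zero $(n,\rho)\in\Lambda$ satisfies $|n|+|\rho|\ge M/p$. This is
clear if $n=0$, and also if $|n|\ge p$, since $p^2>M$. If $0<|n|<p$, then
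$anM/p$ is at distance at least $M/p$ from $M\mathbb Z$, and so
$|\rho|\ge M/p-|n|$.

A reduced basis $e_1,e_2$ of $\Lambda$ satisfies
$|e_1|\,|e_2|\le2M/\sqrt3$. Both vectors have length at least
$M/(\sqrt2p)$. Hence both have length at most $\sqrt{8/3}\,p<4\Delta$.
Rounding coordinates in this basis gives (i).

Write $V:=(164\Delta,-16\Delta)=\alpha_1e_1+\alpha_2e_2$. After changing
the order and the signs of the $e_i$ we may assume $\alpha_2>1$. By
Bertrand's postulate there is a prime $p'=\theta\alpha_2$ with
$1<\theta\le2$. Choose an integer $\alpha$, not divisible by $p'$, with
$|\alpha-\theta\alpha_1|\le1$. The vector $(q,-b):=\alpha e_1+p'e_2$ is
primitive and lies within $4\Delta$ of $\theta V$. Thus
$12\Delta\le b\le20\theta\Delta$ and $160\theta\Delta\le q\le332\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Delta^2\ge m$, and $m>30000k\Delta$ because $\ell_k>m$. Put
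$\Theta:=\lceil7000k\Delta\rceil$ and $M:=m-\Theta$. Choose a prime $p$
with $\Delta<p\le2\Delta$. We first find $c$ as in Lemma \ref{lattice}, and
integers $\delta_i$, such that
\begin{equation}\label{dirichlet}
c(\ell_i-\ell_1)\equiv\delta_i\pmod M,\qquad|\delta_i|<2\Delta
\qquad(1\le i\le k).
\end{equation}

If $\Delta=\sqrt{m(\ell_k-\ell_1)}$, take $c=\lfloor M/p\rfloor$ and
$\delta_i=c(\ell_i-\ell_1)$.

If $\Delta=m^{1-1/k}$, put $Q:=\lfloor m^{1/k}\rfloor$ and divide
$[0,M)^{k-1}$ into $Q^{k-1}<p$ half-open cubes of side $M/Q\le2\Delta$. For
$a=0,\dots,p-1$, reduce the vector
$\lfloor aM/p\rfloor(\ell_2-\ell_1,\dots,\ell_k-\ell_1)$ modulo $M$. Two
values $a'>a''$ give points in the same cube, and we take
$c=\lfloor a'M/p\rfloor-\lfloor a''M/p\rfloor$.

Now let $(q,-b)$ be given by Lemma \ref{lattice} (ii). Then $(A_1)$ holds,
and $\Theta\ge21kq$. By Lemma \ref{lattice} (i) there is
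$(n_1,\rho_1)\in\Lambda$ within $4\Delta$ of
$(\ell_1-m+3\Theta+4\Delta,\,-b/2)$. The integer $j:=\ell_1-n_1$ satisfies
$$
0<m-3\Theta-8\Delta\le j\le m-3\Theta=3M-2m,
$$
so $(A_2)$ holds. By (\ref{dirichlet}), the point
$(\ell_i-j,\rho_1+\delta_i)$ belongs to $\Lambda$, and
$|\rho_1+\delta_i+b/2|<6\Delta\le b/2$. Finally
$$
\ell_k\le 2m-4\Theta-340\Delta\le j+M-q .
$$
Hence $(A_3)$ holds and Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $\ell_k=2m-D$ with $D\ge2$. Let $n\ge2$ and $E$ be integers such that
\begin{equation}\label{obst}
n(D+2k)\le E\le \ell_k-m ,
\end{equation}
and suppose that each integer in $[0,E)$ is a sum of $n$ of the differences
$\ell_k-\ell_i$, with repetitions allowed. We claim that $H$ is not
Weierstrass.

For $0\le i\le n-1$, the integers in $i\ell_k+[n-i,(n-i)(m-1)]$ are sums of
$n$ gaps. Since $\ell_k\le2m-2$, these intervals cover all integers from
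$n$ to $(n-1)\ell_k+m-1$. The $E$ integers in $(n\ell_k-E,n\ell_k]$ are
further sums of $n$ gaps. So the number of such sums is at least
$$
(2n-1)m-(n-1)D-n+E>(2n-1)(m+k-2),
$$
and the claim follows from Lemma \ref{buch}.

(i) Put $h:=\lfloor(m/2)^{1/(k-1)}\rfloor$, and let the differences
$\ell_k-\ell_i$ be $0,1,h,\dots,h^{k-2}$. Take $n=(k-1)h$, $E=h^{k-1}$ and
$D=\lfloor h^{k-2}/(k-1)\rfloor-2k$.

(ii) Put $h:=\lfloor(m/2)^{1/r}\rfloor$, and let the differences be the
numbers $ah^i$ with $0\le a<h$ and $0\le i<r$. Take $n=r$, $E=h^r$ and
$D=\lceil m/(3r)\rceil$.

In both cases the required sums are given by expansions in base $h$. For
large $m$ we have $\ell_1>m$, condition (\ref{obst}) holds, and $k$ and $D$
satisfy the stated bounds.
\end{proof}

\begin{corollary}\label{almost}
\begin{itemize}
\item[(i)] Let $\epsilon>0$ and let $m$ be large in terms of $\epsilon$.
Every semigroup of multiplicity $m$ with $k\le\log m/\log\log m$ and
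$\ell_k\le(2-\epsilon)m$ is Weierstrass.
\item[(ii)] Fix $k\ge2$. Among the semigroups of multiplicity $m$ and genus
$m-1+k$, the proportion that is not Weierstrass is $O(m^{-1/k})$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) By $(K_1)$ we may assume $k\ge2$. We have $m^{1/k}\ge\log m$, so
$km^{-1/k}\le1/\log\log m$, and (\ref{hyp}) holds for large $m$.

(ii) There are at least $\binom{m-1}{k}$ such semigroups, and all of them
satisfy $\ell_k\le2g-1<2m+2k$. Hence only $O(m^{1-1/k}\cdot m^{k-1})$ of
them violate (\ref{hyp}).
\end{proof}

\begin{remark}
For fixed $k$, the semigroups satisfying (\ref{hyp}) have weights up to
$(k-o(1))g$. Those in Corollary \ref{almost} (i) reach weights of order
$g\log g/\log\log g$. When $w(H)>3g-2$ no family of the expected dimension
can exist.
\end{remark}

\begin{remark}
We have not determined the best exponent in (\ref{hyp}). For $k\ge3$ it
lies between $1-1/(k-1)$ and $1-1/k$. Nor do we know whether Corollary
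\ref{almost} (i) holds for $k\le m^{\delta}$ with some
$\delta=\delta(\epsilon)>0$. By Theorem \ref{sharp} (ii), such a $\delta$
would have to be $O(\epsilon)$. The constant $30000$ has not been
optimized.
\end{remark}

\section{Construction of the curves}
In this section we prove Theorem \ref{crit}, and we keep its notation. We
first build a curve of genus less than $g$ having exactly $k$ gaps $\ge m$.
We then attach rational curves to it, so that every positive integer below
$m$ becomes a gap. Finally we smooth the union, and the $k$ remaining gaps
move to the prescribed places.

\subsection{Linear systems on a toric surface.}
The \emph{degree}, \emph{height} and \emph{level} of a monomial
$\mu=t^nu^s$ are
$$
\deg\mu:=n,\qquad \rho(\mu):=cn+Ms,\qquad
\beta(\mu):=\frac{b\deg\mu+q\rho(\mu)}{M}.
$$
We identify the group of monomials with $\Lambda$ by means of
$(\deg,\rho)$. Then $u=(0,M)$. Put $z:=(M,0)$ and $y:=(q,-b)$, so that
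$$
\beta(u)=q,\qquad\beta(z)=b,\qquad\beta(y)=0 .
$$
Since $y$ is primitive and $\det\Lambda=M$, the level maps $\Lambda$ onto
$\mathbb Z$, with kernel generated by $y$. Fix a monomial $x$ of level one.
Then $x,y$ are also coordinates on the torus, and the level is the exponent
of $x$. Two monomials of the same degree differ by a power of $u$, so their
levels are congruent modulo $q$. For a Laurent polynomial $f$, we write
$\bar f(t)$ for the result of setting $u=1$ in $f(t,u)$.

For $N\ge1$ consider the polygons
\begin{align*}
\Pi_N&:\quad -Nb\le\rho\le0,\qquad 0\le\beta\le b;\\
\Sigma_N&:\quad -Nb\le\rho\le M,\qquad 0\le\beta\le b+q,\qquad
0\le\deg\le M+Nq .
\end{align*}
The first is the parallelogram spanned by $z$ and $y^N$. The second is its
Minkowski sum with the segment from $1$ to $u$, a hexagon with vertices
$1,\,u,\,uz,\,uzy^N,\,zy^N,\,y^N$. Monomials $\mu$ and $u\mu$ are both
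interior to $\Sigma_N$ if and only if $\mu$ is interior to $\Pi_N$.

All the $\Sigma_N$ define the same toric surface $S$, and $y$ is a morphism
$S\to\mathbb P^1$. Its fibres over $\mathbb C^*$ are non-singular rational
curves, which we call \emph{lines}. The edges $\deg=0$ and $\beta=0$
correspond to the charts $\operatorname{Spec}\mathbb C[t,u^{\pm1}]$ and
$\operatorname{Spec}\mathbb C[x,y^{\pm1}]$. In both, $\Phi$ itself is an
equation of $C_\Phi$. Let $P$ be the point $t=0$, $u=1$ of the first chart.

\begin{definition}
A triple $(N,J,Z)$ is \emph{admissible} if $N$ and $J$ are positive
integers with $J\le M-(N+3)q$, and $Z$ is the union of $N$ subschemes of
the second chart with ideals
$$
\bigl(y-a_l,\ x^{e_l}p_l(x)\bigr),\qquad l=1,\dots,N .
$$
Here the $a_l\in\mathbb C^*$ are distinct, $0\le e_l<b$, and $p_l$ is a
polynomial of degree at most $q/2-b$ with simple non-zero roots.
\end{definition}

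To such a triple we attach three vector spaces:
\begin{align*}
\cL&:=\{\Phi\text{ supported in }\Sigma_N:\ \Phi\in I_Z^2,\ \
\bar\Phi\equiv0 \bmod t^J\},\\
\cA&:=\{f\text{ supported in the interior of }\Sigma_N:\ f/x\in I_Z\},\\
\cF&:=\operatorname{span}\{\mu:\ 2b\le\beta(\mu)\le q,\ \
J<\deg\mu<M+Nq\}.
\end{align*}

The part of degree zero of $\Phi\in\cL$ is a multiple of $u-1$. If it is
not zero, then $C_\Phi$ is non-singular at $P$, with local parameter $t$,
and on $C_\Phi$ we have
\begin{equation}\label{orders}
\ord_P\mu=\deg\mu,\qquad \ord_P(u-1)=\ord_t\bar\Phi .
\end{equation}
Call $\Phi\in\cL$ \emph{good} if all six vertices occur in it, it is
ordinary along $Z$, and $X_\Phi$ is non-singular and connected. We have
$dt\wedge du/(tu)=\pm dx\wedge dy/(xy)$. So for good $\Phi$, the map
(\ref{res}) and the description of the conductor in \S1 identify $\cA$ with
the regular differentials on $X_\Phi$. The differential given by $f$ has
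order $\ord_Pf-1$ at $P$. Therefore
\begin{equation}\label{gaps}
\mathbb N\setminus H(P)=\{\ord_Pf:\ 0\ne f\in\cA\}.
\end{equation}

The space $\cF$ lets us impose the conditions at the points of $Z$ in the
torus without changing any term of degree at most $J$.

\begin{lemma}\label{interp}
Let $(N,J,Z)$ be admissible.
\begin{itemize}
\item[(i)] Every $F\in\cF$ is supported in the interior of $\Sigma_N$. At
the points of $Z$ on $x=0$ we have $F/x\in I_Z^2$.
\item[(ii)] For every Laurent polynomial $\Phi$ there is $F\in\cF$ such
that $\Phi+F\in I_Z^2$ at all points of $Z$ in the torus.
\item[(iii)] The elements of $\cF\cap\cL$ have no common zero in the torus
outside $Z$. At each point of $Z$ in the torus one of them has an ordinary
node. The rational map that they define has a two-dimensional image.
\end{itemize}
\end{lemma}
\begin{proof}
For a monomial of $\cF$, the formula $\rho=(M\beta-b\deg)/q$ gives
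$-Nb<\rho<M$. Moreover $2b-1>2e_l$. This proves (i).

The interval $(J,M+Nq)$ has length at least $(2N+3)q$. So, in each of the
levels $2b,\dots,q$, the space $\cF$ contains $2N+2$ monomials with
consecutive exponents of $y$. By Hermite interpolation in $y$, we can
prescribe
$$
F(x,a_l)\quad\text{and}\quad \frac{\partial F}{\partial y}(x,a_l)
\qquad(l=1,\dots,N)
$$
to be arbitrary linear combinations of $x^{2b},\dots,x^q$. Since
$2\deg p_l\le q-2b$ and $p_l(0)\ne0$, these combinations represent every
class modulo $p_l^2$. This gives (ii).

The prescription $(x^{2b}p_l^2,\,0)$ gives an element of $\cF\cap\cL$ whose
zeros in the torus on the lines $y=a_l$ all lie in $Z$. The prescription
$(0,\,x^{2b}p_l)$ gives one with ordinary nodes at the points of $Z$ in the
torus. Finally, put $Y:=\prod_l(y-a_l)$. Then $\cF\cap\cL$ contains
$Y^2\mu$, $Y^2y\mu$ and $Y^2\nu$ for suitable monomials $\mu,\nu$ of levels
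$2b$ and $2b+1$. These have no zero in the torus off the $N$ lines, and
their ratios generate $\mathbb C(x,y)$. This proves (iii).
\end{proof}

We say that $\Phi+F$ in (ii) is obtained by \emph{correcting} $\Phi$.

\subsection{A curve with $k$ gaps not less than $m$.}
Put
$$
j_0:=M-(2k+3)q,\qquad M_0:=M+2kq,\qquad
T:=\Bigl\lceil\frac{m-j_0}{q}\Bigr\rceil .
$$
By $(A_2)$ and $k\ge2$ we have
\begin{equation}\label{T}
T\ge23k+3\ge16(k+1)
\end{equation}
and
\begin{equation}\label{j}
0<j\le 2M-m-(4k+7)q=2j_0-m-q<j_0-Tq .
\end{equation}
In particular $j<j_0$ and $m<2j_0$.

Let $\mu_i$ be the monomial $(n_i,\rho_i)$, and let $b_i$ be its level. We
have $n_i>m-j\ge3(m-M)>2q$. With $(A_1)$ and $(A_3)$ this gives
$$
1\le\frac{b(n_i-q)}{M}<b_i<\frac{b(M-q)}{M}\le b-1 .
$$
Let $\mu'$ be the monomial of level $b-1$ whose height lies in $(-b,0]$.
This height is not zero. Otherwise $z/\mu'$ and $y$ would be a basis of
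$\Lambda$ with heights divisible by $b$, whereas $-b<\rho_1<0$. Hence
$\deg\mu'>M-M/b\ge M-q\ge n_i$.

Choose distinct $a_1,\dots,a_{2k}\in\mathbb C^*$ and put
$$
R:=\prod_{l=1}^{k}(y-a_l),\qquad
v_i:=(\mu_i+\kappa_i\mu')\prod_{\substack{1\le l\le 2k\\ l\ne i}}(y-a_l)
\qquad(1\le i\le k),
$$
where the $\kappa_i\in\mathbb C^*$ are general. Each $v_i$ is supported in
the interior of $\Pi_{2k}$, and its only term of lowest degree is a
multiple of $\mu_i$.

We now define a scheme $Z_0$ on the $2k$ lines $y=a_l$.
\begin{itemize}
\item For $i\le k$, put $e_i:=b_i-1\ge1$ and define $p_i$ by
$v_i(x,a_i)=x^{b_i}p_i(x)$. It is a binomial of degree $b-1-b_i$.
\item For $k<l\le 2k$, put $e_l:=0$ and let $p_l$ be a general polynomial
of degree $b-1$.
\end{itemize}
The function $u-1$ vanishes at no point of $Z_0$. Indeed $u$ vanishes on
$x=0$, and the points in the torus avoid $u=1$ by the general choices made.
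The triple $(2k,j_0,Z_0)$ is admissible. Let $\cL_0,\cA_0,\cF_0$ be its
spaces.

\begin{lemma}\label{lagrange}
The polynomials $v_1,\dots,v_k$ are a basis of the space of all $v$ that
are supported in the interior of $\Pi_{2k}$ and satisfy $v/x\in I_{Z_0}$.
\end{lemma}
\begin{proof}
The $v_i$ lie in this space, and their restrictions to the lines show that
they are independent. Let $v$ be any element of the space. Then
$v(x,a_l)/x$ is a polynomial of degree at most $b-2$, divisible by
$x^{e_l}p_l$. So it is zero for $l>k$, and it is a constant multiple of
$v_l(x,a_l)/x$ for $l\le k$. After subtracting a combination of the $v_i$,
we may assume that $v$ vanishes on all $2k$ lines. In each level, $v$
involves at most $2k$ consecutive powers of $y$. Hence $v=0$.
\end{proof}

\begin{lemma}\label{good}
A general element of $\cL_0$ is good.
\end{lemma}
\begin{proof}
Let $\nu_i$ be the monomial of level $e_i$ with height in $(-b,0]$. By
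correcting
$$
(u-1)R^2,\quad (u-1)zR^2,\quad uzy^{2k},\quad
\frac{(u-1)\nu_iR^2}{y-a_i}\quad(1\le i\le k)
$$
we get elements of $\cL_0$. By Lemma \ref{interp} (i), the corrections
change no term on an edge. The first three polynomials have the following
terms on the six edges:
$$
\begin{array}{c|ccc}
\text{edge}&(u-1)R^2&(u-1)zR^2&uzy^{2k}\\ \hline
\deg=0&(u-1)R(0)^2&0&0\\
\beta=0&-R^2&0&0\\
\rho=M&uR(0)^2&uzR(0)^2&0\\
\rho=-2kb&-y^{2k}&-zy^{2k}&0\\
\deg=M_0&0&(u-1)zy^{2k}&uzy^{2k}\\
\beta=b+q&0&uzR^2&uzy^{2k}
\end{array}
$$
So all six vertices occur in a general $\Phi\in\cL_0$. The table and Lemma
\ref{interp} (iii) show that the only base points of $\cL_0$ on $S$ are $P$
and the points of $Z_0$.

At the point $x=0$, $y=a_i$, take $\xi=x$ and $\eta=y-a_i$. In the notation
of \S1, the first polynomial has $A\ne0$, and the one containing $\nu_i$
has $B\neq0$ and $A=C=0$. The corrections do not change these values.
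Together with Lemma \ref{interp} (iii), this shows that a general $\Phi$ is
ordinary along $Z_0$.

The system has no fixed component and its image is a surface. By Bertini's
theorems, a general $C_\Phi$ is irreducible, and it is non-singular outside
$Z_0\cup\{P\}$. It is non-singular at $P$ as well, so $\Phi$ is good.
\end{proof}

Since $j>0$, condition $(A_2)$ gives $M>2(m-M)>2kb$. So the interior of
$\Sigma_{2k}$ contains at most two monomials of any given degree. When
there are two, they are $\mu$ and $u\mu$ with $\mu$ interior to $\Pi_{2k}$.
Thus every $f\in\cA_0$ can be written as
\begin{equation}\label{split}
f=h+(u-1)v ,
\end{equation}
where $v$ is supported in the interior of $\Pi_{2k}$, and the monomials of
$h$ have distinct degrees in $(0,M_0)$. If $\bar f=\bar h$ is zero, then
$h=0$. In that case $v$ is a combination of the $v_i$ by Lemma
\ref{lagrange}, because $u-1$ is a unit along $Z_0$. In particular
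\begin{equation}\label{g0}
\dim\cA_0\le M_0-1+k .
\end{equation}

The next lemma rules out differentials that vanish to high order through
cancellation between the two terms of (\ref{split}).

\begin{lemma}\label{confine}
For general $\Phi\in\cL_0$, the elements $f\in\cA_0$ with $\ord_Pf\ge m$ on
$C_\Phi$ form a space of dimension $k$.
\end{lemma}
\begin{proof}
By (\ref{orders}), $(u-1)v_i$ has order at least $j_0+n_i>\ell_i>m$. So the
dimension is at least $k$. On the open subset of $\cL_0$ where the part of
degree zero does not vanish, the Taylor coefficients of the branch $u=u(t)$
at $P$ are regular functions of $\Phi$. The dimension is therefore upper
semicontinuous there. Hence it suffices to find one $\Phi$ in this subset,
good or not, for which it is at most $k$.

Correct $(u-1)R^2+uzy^{2k}$ and add a general element of
$\cF_0\cap\cL_0$. We obtain
$$
\Phi=(u-1)R^2+G\in\cL_0,\qquad G=uzy^{2k}+F,\qquad F\in\cF_0 .
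$$
The finitely many points of the torus with $u=1$ and $R=0$ lie outside
$Z_0$. By Lemma \ref{interp} (iii), $G$ vanishes at none of them. Hence
$\bar G$ is prime to $\bar R^2=R(t^q)^2$, which has degree $2kq$. All terms
of $G$ have degree in $(j_0,M_0]$.

On the branch at $P$ we have $u-1=-G/R^2=O(t^{j_0})$. So every monomial
$\mu$ restricts to $t^{\deg\mu}(1+O(t^{j_0}))$. Let $f\in\cA_0$ have order
at least $m$, and write it as in (\ref{split}). The term $(u-1)v$ has order
greater than $j_0$, and the monomials of $h$ have distinct degrees. So all
these degrees exceed $j_0$. On the branch $R^2f=R^2h-Gv$, and as $m<2j_0$
we find
\begin{equation}\label{cong}
\bar R^2\,\bar h\equiv\bar G\,\bar v\pmod{t^m}.
\end{equation}

\smallskip\noindent\emph{Claim. If $\mu$ is interior to $\Pi_{2k}$, then
its coefficient in $v$ is the coefficient of $t^{M_0+\deg\mu}$ in
$\bar G\bar v$.}\smallskip

The monomial $uzy^{2k}\mu$ has degree $M_0+\deg\mu$, and its level is
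congruent modulo $q$ to a number in $(b,2b)$. The monomials of $Fv$ have
levels in $(2b,q+b)$, so none of them has this degree. Also, distinct
monomials interior to $\Pi_{2k}$ have distinct degrees, since their levels
differ by less than $q$. The Claim follows.

The polynomial $\bar R^2\bar h$ has degree less than $M_0+2kq$. By
(\ref{cong}) and the Claim, $v$ has no term of degree in $[2kq,\,m-M_0)$.
Let $v'$ be the sum of its terms of degree less than $2kq$. Then
$\bar G(\bar v-\bar v')$ has order greater than $j_0+m-M_0$. Since
$m-M\ge(8k+3)q$, both this number and $m$ are at least $M_0+2kq$. So
$\bar R^2\bar h$ and $\bar G\bar v'$ are congruent modulo $t^{M_0+2kq}$.
Both have degree less than $M_0+2kq$, and therefore
$$
\bar R^2\,\bar h=\bar G\,\bar v' .
$$
It follows that $\bar R^2$ divides $\bar v'$, whose degree is less than
$2kq$. Thus $\bar v'=0$ and $\bar h=0$. As noted after (\ref{split}), $f$
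is then a combination of the $(u-1)v_i$.
\end{proof}

Fix $\Phi_0\in\cL_0$ satisfying Lemmas \ref{good} and \ref{confine}. Let
$X_0:=X_{\Phi_0}$, let $g_0$ be its genus, and put
$U:=H^0(X_0,\mathcal O((m-1)P))$.

\begin{lemma}\label{first}
\begin{itemize}
\item[(i)] The integers $1,\dots,j_0$ are gaps at $P\in X_0$.
\item[(ii)] $\dim U/\mathbb C=g-g_0>\frac34Tq$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $1\le n\le j_0$, and let $\mu$ be the monomial of degree $n$ with
height in $[0,M)$. Then $R\mu$ is supported in the interior of
$\Sigma_{2k}$, and $R\mu/x\in I_{Z_0}$ at the points on $x=0$. By
correcting $R\mu$ we get an element of $\cA_0$ of order $n$ at $P$. Now
apply (\ref{gaps}).

(ii) By Lemma \ref{confine} there are exactly $k$ gaps $\ge m$. So
$\dim U/\mathbb C=m-1-(g_0-k)=g-g_0$. From (\ref{g0}) and (\ref{T}) we
obtain
\[
g-g_0\ge m-M_0=m-j_0-(4k+3)q>(T-4k-4)q\ge\tfrac34Tq. \qedhere
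\]
\end{proof}

\subsection{Raising the multiplicity.}
Choose general $a'_1,\dots,a'_T\in\mathbb C^*$, and let $\Gamma_l$ be the
line $y=a'_l$. It meets $C_{\Phi_0}$ transversally in a set $D_l$ of $b+q$
points of the torus. This set is a fibre of $y:X_0\to\mathbb P^1$.

\begin{lemma}\label{fill}
There are subsets $D'_l\subseteq D_l$ with the following properties:
\begin{itemize}
\item[(i)] $\#D'_l>3q/4$ for each $l$, and $\sum_l(\#D'_l-1)=g-g_0$.
\item[(ii)] A function in $U$ that is constant on each $D'_l$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
We first prove (ii) for the whole fibres $D_l$. The function
$\varphi:=1/y$ on $X_0$ has a pole of order $q$ at $P$. It has another pole
$P'$, on the boundary curve of the edge $\rho=M$, since $y$ vanishes along
that curve. Let $f\in U$ be constant on each $D_l$. Choose a polynomial $Q$
of degree less than $T$ such that $f-Q(\varphi)$ vanishes on all the $D_l$,
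and put
$$
f':=\frac{f-Q(\varphi)}{\prod_{l=1}^T(\varphi-1/a'_l)} .
$$
This function is regular outside $P$ and vanishes at $P'$. If it has a pole
at $P$, the order is at most $m-1-Tq<j_0$. By Lemma \ref{first} (i), $f'$
is constant, and hence zero. So $f=Q(\varphi)$. As $f$ is regular at $P'$,
it is constant.

Pick $P_l\in D_l$. Let $A_l$ be the set of linear forms
$f\mapsto f(P'')-f(P_l)$ on $U/\mathbb C$, for $P''\in D_l$. The $a'_l$
being general, the dimension of the span of $i$ of the sets $A_l$ depends
only on $i$. Call it $r(i)$. By the formula for the dimension of a sum of
subspaces, the increments $r(i)-r(i-1)$ are non-increasing. We have just
shown that $r(T)=g-g_0$.

Write $g-g_0=s_1+\dots+s_T$ with integers $s_1\ge\dots\ge s_T\ge s_1-1$.
Then $r(i)\ge s_1+\dots+s_i$ for each $i$. Otherwise one of the first $i$
increments would be at most $s_T$, so would all the later ones, and we
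would get $r(T)<g-g_0$. By Lemma \ref{rado}, the dual of $U/\mathbb C$ has
a basis with $s_l$ elements from each $A_l$. Let $D'_l$ consist of $P_l$
and the corresponding $s_l$ points. Then (ii) holds, and
$s_l+1>(g-g_0)/T>3q/4$ by Lemma \ref{first} (ii).
\end{proof}

\subsection{The smoothing.}
\begin{proof}[Proof of Theorem \ref{crit}]
Let $Z_1$ be the union of $Z_0$ and the reduced sets $D_l\setminus D'_l$.
Each of these sets has fewer than $b+q/4\le q/2-b$ points. By (\ref{j}) we
also have $j\le M-(2k+T+3)q$. So the triple $(2k+T,j,Z_1)$ is admissible.
Let $\cL_1$ and $\cA_1$ be the corresponding spaces, and let $S'$ be the
blowing-up of $I_{Z_1}$. Put
$$
W:=\prod_{l=1}^T(y-a'_l),\qquad \Phi_1:=W\Phi_0 .
$$
Then $\Phi_1\in\cL_1$, all six vertices occur in it, and it is ordinary
along $Z_1$. The curve $X_{\Phi_1}$ consists of $X_0$ and the rational
curves $\Gamma_l$, with $\Gamma_l$ attached by nodes at the points of
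$D'_l$. By Lemma \ref{fill}, it has arithmetic genus $g$ and
\begin{equation}\label{h0}
h^0\bigl(X_{\Phi_1},\mathcal O((m-1)P)\bigr)=1 .
\end{equation}

Let $\Phi\in\cL_1$ be general. By Lemma \ref{interp} (iii), the nodes of
$X_{\Phi_1}$ are not base points of $\cL_1$ on $S'$. So $X_{\Phi_1}$ is
non-singular along the base locus, and the same is then true of $X_\Phi$.
Like $X_{\Phi_1}$, the curve $X_\Phi$ avoids the singular points of $S'$.
By Bertini's theorem it is non-singular everywhere. By flatness and
semicontinuity, it has arithmetic genus $g$ and satisfies (\ref{h0}). In
particular it is connected. Thus $\Phi$ is good, $X_\Phi$ has genus $g$,
and $1,\dots,m-1$ are gaps at $P$.

Let $\mu$ be the monomial of degree $j$ with height in $[0,M)$. By
correcting $R^2\mu$ we get an element $\Psi\in\cL_1$ with
$\ord_t\bar\Psi=j$. Hence $\ord_t\bar\Phi=j$ for general $\Phi$, and
(\ref{orders}) gives $\ord_P(u-1)=j$. The polynomials
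$$
f_i:=(u-1)\,W\,v_i\qquad(1\le i\le k)
$$
belong to $\cA_1$, and
$$
\ord_Pf_i=j+n_i=\ell_i .
$$
By (\ref{gaps}), $\ell_1,\dots,\ell_k$ are gaps at $P$. We have found
$m-1+k=g$ gaps on a curve of genus $g$. Therefore $H(P)=H$.
\end{proof}

\end{document}
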